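\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}
\title{No fraction left: fractional total colorings\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaiser, King and Kr\'al' conjectured that for every odd $\Delta\ge5$,
graphs with maximum degree $\Delta$ and large enough girth have fractional
total chromatic number exactly $\Delta+1$. We prove this conjecture and
show that a single bound on the girth works for all $\Delta\ge3$. When
$\Delta$ is large, girth five suffices, which is best possible. In fact,
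it is then enough to exclude any fixed bipartite subgraph.
\end{abstract}

\section{Introduction}
A total coloring assigns colors to the vertices and the edges of a graph
so that adjacent or incident elements are colored differently. At least
$\Delta+1$ colors are needed if the maximum degree is $\Delta$, and
Behzad~\cite{Beh65} and Vizing~\cite{Viz68} conjectured that $\Delta+2$
colors always suffice. Molloy and Reed~\cite{MoRe98} obtained the bound
$\Delta+O(1)$, and Chen, Folz and Shan~\cite{CFS26} recently confirmed the
conjecture for large graphs of order at most $2\Delta+1$. Our subject is
the fractional total chromatic number $\chi''_f$, for which the conjectured
bound was established by Kilakos and Reed~\cite{KiRe93}.
\begin{theorem}
If $G$ has maximum degree $\Delta$, then
$\Delta+1\le\chi''_f(G)\le\Delta+2$.
\end{theorem}
Ito, Kennedy and Reed~\cite{IKR09} showed that $K_{2n}$ and $K_{n,n}$ are
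the only connected graphs attaining the upper bound. At the other end of
the range, Reed conjectured that $\chi''_f$ approaches $\Delta+1$ when
$\Delta$ is fixed and the girth grows. Kaiser, King and
Kr\'al'~\cite{KKK11} proved that for some degrees the limit is reached.
\begin{theorem}\label{thm.kkk}
If $\Delta=3$, or $\Delta\ge4$ is even, then there is an integer
$g(\Delta)$ such that $\chi''_f(G)=\Delta+1$ whenever $G$ has maximum
degree $\Delta$ and girth at least $g(\Delta)$.
\end{theorem}
Kardo\v s, Kr\'al' and Sereni~\cite{KKS10} completed the proof of Reed's
conjecture with an approximate result for the other degrees.
\begin{theorem}\label{thm.kks}
If $\Delta\ge5$ is odd and $\eps>0$, then there is an integer
$g(\Delta,\eps)$ such that $\chi''_f(G)\le\Delta+1+\eps$ whenever $G$ has
maximum degree $\Delta$ and girth at least $g(\Delta,\eps)$.
\end{theorem}
They left open the following conjecture of Kaiser, King and Kr\'al'
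(see~\cite[Conjecture 7]{KKS10}).
\begin{conjecture}\label{conj.kkk}
The conclusion of Theorem~\ref{thm.kkk} also holds for odd $\Delta\ge5$.
\end{conjecture}
We prove Conjecture~\ref{conj.kkk}. We also remove the dependence of the
girth on $\Delta$ from Theorems~\ref{thm.kkk} and~\ref{thm.kks}, and we
find the optimal girth for all but finitely many values of $\Delta$.
\begin{theorem}\label{thm.main}
There are absolute constants $g_0$ and $\Delta_0$ such that
$\chi''_f(G)=\Delta+1$ for every graph $G$ with maximum degree $\Delta$
that satisfies one of the following conditions:
\begin{enumerate}
\item $\Delta\ge3$ and the girth of $G$ is at least $g_0$; or
\item $\Delta\ge\Delta_0$ and the girth of $G$ is at least $5$.
\end{enumerate}
\end{theorem}
Neither $3$ nor $5$ can be lowered: a cycle whose length is not divisible
by $3$ has $\chi''_f>3$, and $\chi''_f(K_{\Delta,\Delta})=\Delta+2$.

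For large $\Delta$, we prove that the lower bound can only be exceeded in
the presence of a small dense subgraph. Call a graph with maximum degree
$\Delta\ge1$ \emph{$\eps$-sparse} if every set $S$ of at most $2\Delta$
vertices spans at most $\eps\Delta|S|$ edges.
\begin{theorem}\label{thm.sparse}
There is an absolute constant $\eps>0$ such that $\chi''_f(G)=\Delta+1$
for every $\eps$-sparse graph $G$ with maximum degree $\Delta$.
\end{theorem}
This determines which excluded subgraphs force the value $\Delta+1$.
\begin{corollary}\label{cor.H}
A graph $H$ is bipartite if and only if there is an integer $\Delta_H$ such
that $\chi''_f(G)=\Delta+1$ for every graph $G$ with maximum degree
$\Delta\ge\Delta_H$ and no subgraph isomorphic to $H$.
\end{corollary}

Our proofs construct a random maximal matching that contains each edge of
a $\Delta$-regular graph with probability $1/(\Delta+1)$. We start from an
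almost perfect matching and switch it along short alternating paths. The
switches can push the probabilities of all edges up or down in any
prescribed pattern, and convexity then turns estimates into an exact
result. Edmonds' matching polytope theorem was already used for fractional
total colorings in~\cite{KiRe93,KKK11}. The construction in
Lemma~\ref{lem.reg} is taken from~\cite{KKS10}, and the procedure in
Lemma~\ref{lem.sweep} is a variant of the algorithm of~\cite{KKK11}. We
use neither Theorem~\ref{thm.kkk} nor Theorem~\ref{thm.kks}.

We have not computed $g_0$ and $\Delta_0$. The natural strengthening of
Theorem~\ref{thm.main} is the following.
\begin{conjecture}\label{conj.five}
If $G$ has maximum degree $\Delta\ge3$ and girth at least $5$, then
$\chi''_f(G)=\Delta+1$.
\end{conjecture}
Our methods leave it open for $3\le\Delta<\Delta_0$. For $\Delta=3$, it is
the fractional version of a problem of Brinkmann, Preissmann and
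Sasaki~\cite{BPS15}.

\section{Definitions and notation}
All graphs are finite and simple. A \emph{total independent set} of $G$ is
a subset of $V(G)\cup E(G)$ with no two elements adjacent or incident. The
number $\chi''_f(G)$ is the least $k$ for which some random total
independent set contains each vertex and each edge with probability at
least $1/k$; see~\cite{ScUl97} for equivalent definitions. It cannot
increase when we pass to a subgraph.

The set of neighbors of a vertex $v$ is $N(v)$. For $S\subseteq V(G)$, let
$E(S)$ be the set of edges with both ends in $S$, let $e(S):=|E(S)|$, and
let $\partial(S)$ be the number of edges with exactly one end in $S$. In a
$\Delta$-regular graph, $2e(S)=\Delta|S|-\partial(S)$. For
$X,Y\subseteq V(G)$, let $e(X,Y)$ be the number of ordered pairs
$(x,y)\in X\times Y$ with $xy\in E(G)$. If $G$ is $\eps$-sparse with
maximum degree $\Delta$, then the definition applied to the ends of an edge
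and to $X\cup Y$ gives
\begin{equation}\label{eq.sparse}
\frac1\Delta\le2\eps\qquad\text{and}\qquad
e(X,Y)\le4\eps\Delta^2\quad\text{whenever $|X|,|Y|\le\Delta$.}
\end{equation}

A matching $M$ \emph{covers} the ends of its edges and \emph{misses} all
other vertices. If $M$ covers $v$, then $v'$ is the vertex matched to $v$,
and $X'$ is the set of all $v'$ with $v\in X$ covered by $M$. A matching is
maximal exactly when the missed vertices form an independent set. We call
it \emph{tame} if the missed vertices are pairwise at distance at least
$3$. For a vector $y$ indexed by edges, $y(F)$ is the sum of its entries
over the set $F$.

Two known results will be needed. The first is due to
Edmonds~\cite{Edm65}.
\begin{theorem}\label{thm.edm}
Let $y:E(G)\to[0,1]$. Suppose that the entries of $y$ sum to at most $1$ at
every vertex, and that $y(E(S))\le(|S|-1)/2$ for every set $S$ of odd size.
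Then there is a random matching $M$ with $\Prob(e\in M)=y(e)$ for every
edge $e$.
\end{theorem}
The second is due to Alon, Krivelevich and Sudakov~\cite{AKS99}. They state
it for maximum degree exactly $D$; adding a disjoint star gives the form
below.
\begin{theorem}\label{thm.aks}
There is a constant $C$ such that the following holds for every integer $D$
and every $f\in[2,D^2]$. If a graph has maximum degree at most $D$ and the
neighborhood of each vertex spans at most $D^2/f$ edges, then its chromatic
number is at most $CD/\log f$.
\end{theorem}

\section{Random maximal matchings}
This section contains the steps shared by Theorems~\ref{thm.main}
and~\ref{thm.sparse}. The first one reduces both to regular graphs.
\begin{lemma}\label{lem.reg}
Let $G$ be a graph with maximum degree $\Delta$ and girth at least $g$.
Then $G$ is a subgraph of a $\Delta$-regular graph of girth at least $g$,
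which is $3\eps$-sparse if $G$ is $\eps$-sparse.
\end{lemma}
\begin{proof}
Let $k:=\sum_v(\Delta-\deg v)$, which we may assume to be positive. Take a
$k$-regular graph $H$ of girth greater than $\max\{g,2\Delta\}$
(see~\cite[Problem 10.12]{Lov07}). Substitute a copy of $G$ for each vertex
of $H$, and attach the edges of $H$ to the copies so that all degrees
become $\Delta$. A cycle using an edge of $H$ yields a closed trail in $H$,
so its length exceeds $\max\{g,2\Delta\}$. Hence the girth is at least $g$,
and the edges of $H$ inside a set $S$ of at most $2\Delta$ vertices form a
forest. If $G$ is $\eps$-sparse, then~\eqref{eq.sparse} yields
$e(S)\le\eps\Delta|S|+|S|\le3\eps\Delta|S|$.
\end{proof}

The next lemma allows us to work with inequalities.
\begin{lemma}\label{lem.signs}
Let $G$ be a $\Delta$-regular graph. Suppose that for every
$A\subseteq E(G)$ there is a random maximal matching $J$ such that
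$\Prob(e\in J)$ is at least $\frac1{\Delta+1}$ for $e\in A$ and at most
$\frac1{\Delta+1}$ for $e\notin A$. Then $\chi''_f(G)=\Delta+1$.
\end{lemma}
\begin{proof}
Let $\mathcal K\subseteq\mathbb R^{E(G)}$ be the convex hull of the
indicator vectors of the maximal matchings, and let $x^*$ be the vector
with all entries $\frac1{\Delta+1}$. If $x^*\notin\mathcal K$, then some
vector $w$ satisfies $w\cdot(x-x^*)<0$ for all $x\in\mathcal K$. This
contradicts the hypothesis for $A:=\{e:w(e)>0\}$.

So some random maximal matching contains each edge with probability exactly
$\frac1{\Delta+1}$. It misses each vertex with probability
$1-\frac\Delta{\Delta+1}=\frac1{\Delta+1}$, and together with the missed
vertices it forms a total independent set.
\end{proof}

Small odd cuts may prevent $G$ from having a perfect matching. We now show
that the resulting missed vertices can be kept rare and far apart. A
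$\Delta$-regular graph is \emph{$m$-thick} if every set $B$ of vertices
with $|B|\ge2$ and $\partial(B)\le2\Delta-3$ has at least $m$ elements.
\begin{lemma}\label{lem.base}
Let $\Delta\ge3$ and $m\ge8\Delta$. Every $m$-thick $\Delta$-regular graph
has a random tame matching $M$ such that, for every edge $e$,
\[
\frac1\Delta-\frac2{m\Delta}\le\Prob(e\in M)\le\frac1\Delta\,.
\]
In particular, each vertex is missed with probability at most $2/m$.
\end{lemma}
\begin{proof}
A \emph{cluster} is an inclusion-minimal set $B$ with $|B|\ge2$ and
$\partial(B)\le2\Delta-3$. Let $B^\circ$ consist of the vertices of $B$
that have all their neighbors in $B$. Since
$|B\setminus B^\circ|\le2\Delta$,
\begin{equation}\label{eq.inner}
2e(B^\circ)\ge\Delta|B^\circ|-\Delta|B\setminus B^\circ|
\ge\Delta(m-4\Delta)\ge\frac{m\Delta}2\,.
\end{equation}
Clusters have the following two properties.
\begin{enumerate}
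\item[(a)] If $B$ is a cluster, $\partial(S)<\Delta$ and $|S\cap B|\ge2$,
then $B^\circ\subseteq S$.
\item[(b)] Two clusters that intersect share at least two vertices.
\end{enumerate}
To prove (a), assume that $B\not\subseteq S$. Then
\[
\partial(B\cap S)+\partial(B\setminus S)\le\partial(B)+2\partial(S)
\le4\Delta-5\,.
\]
The minimality of $B$ gives $\partial(B\cap S)\ge2\Delta-2$. Hence
$\partial(B\setminus S)\le2\Delta-3$, and by minimality again
$B\setminus S$ is a single vertex. This vertex has at most
$\partial(S)<\Delta$ neighbors in $B$, so it is not in $B^\circ$.

To prove (b), let $B_1$ and $B_2$ be distinct intersecting clusters.
Neither contains the other, and
\[
\partial(B_1\setminus B_2)+\partial(B_2\setminus B_1)
\le\partial(B_1)+\partial(B_2)\le2(2\Delta-3)\,.
\]
By minimality, one of the two differences is a single vertex, and so
$|B_1\cap B_2|\ge m-1\ge2$.

Fix a maximal family $\mathcal B$ of pairwise disjoint clusters, and let
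$E_0$ be the union of the sets $E(B^\circ)$ over $B\in\mathcal B$. A
non-empty set $S$ with $\partial(S)<\Delta$ has at least two vertices, so
it contains a cluster, which meets some $B\in\mathcal B$. By (b) and (a),
$B^\circ\subseteq S$.

Consider the vectors $z:E(G)\to[0,\frac2{m\Delta}]$ that vanish outside
$E_0$. The vector $y:=\frac1\Delta-z$ satisfies the hypotheses of
Theorem~\ref{thm.edm} if and only if
\begin{equation}\label{eq.odd}
2z(E(S))\ge1-\frac{\partial(S)}\Delta\qquad
\text{for every set $S$ of odd size.}
\end{equation}
By~\eqref{eq.inner} and the previous paragraph, this holds when
$z=\frac2{m\Delta}$ on $E_0$. Among the vectors $z$
satisfying~\eqref{eq.odd}, choose one with $z(E_0)$ minimum, and let $M$ be
the random matching given by Theorem~\ref{thm.edm}. We discard outcomes of
probability zero.

It remains to check that $M$ is tame. A vertex can be missed only if it is
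an end of an edge $e$ with $z(e)>0$, say $e\in E(B^\circ)$ with
$B\in\mathcal B$. Since $z(e)$ cannot be decreased, equality holds
in~\eqref{eq.odd} for some odd set $S$ with $e\in E(S)$. Then
$\partial(S)<\Delta$, so $B^\circ\subseteq S$ by (a). Moreover
$y(E(S))=(|S|-1)/2$, so $M$ always has $(|S|-1)/2$ edges in $E(S)$ and
misses at most one vertex of $B^\circ$. Thus the missed vertices lie in the
sets $B^\circ$ for distinct $B\in\mathcal B$, and their closed
neighborhoods are disjoint.
\end{proof}

From now on we write $d:=\Delta-1$. Let $M$ be a tame matching of a
$\Delta$-regular graph $G$. A \emph{chain} is a path
$P=v_0v_1\ldots v_{13}$ of $G$ such that
\begin{itemize}
\item the edge $e_i:=v_{i-1}v_i$ belongs to $M$ if and only if $i$ is odd;
and
\item none of $v_0v_7$, $v_6v_{13}$ and $v_0v_{13}$ is an edge of $G$.
\end{itemize}
A chain and its reverse count as two chains. The \emph{halves} of $P$ are
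the subpaths $v_0\ldots v_7$ and $v_6\ldots v_{13}$, which share the edge
$e_7$. Let $n_i(e)$ be the number of chains with $e_i=e$.

Once an edge of $M$ on a chain is known, there are at most $d$ choices for
the next one in either direction. Therefore each vertex lies on at most
$14d^6$ chains, $n_i(e)\le2d^6$ for odd $i$, and $n_i(e)\le2d^5$ for even
$i$. Moreover, $n_i(e)=0$ unless $i$ is odd and $e\in M$, or $i$ is even
and both ends of $e$ are covered by edges other than $e$. For the random
matching of Lemma~\ref{lem.base}, these events have probability at most
$1/\Delta$ and $d/\Delta$, respectively. In both cases,
\begin{equation}\label{eq.upper}
\Exp\,n_i(e)\le\frac{2d^6}\Delta\,.
\end{equation}

Two distinct chains \emph{conflict} if a vertex of one is equal or adjacent
to a vertex of the other. Let $\Gamma(M)$ be the graph of conflicts between
chains. At most $14\Delta$ vertices are on or adjacent to a given chain, so
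all degrees in $\Gamma(M)$ are smaller than
\[
D:=196\,\Delta d^6\,.
\]

We can now state the main tool.
\begin{lemma}\label{lem.switch}
Let $G$, $m$ and $M$ be as in Lemma~\ref{lem.base}, and let
$\lambda\in(0,2]$ and $\delta\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $\Exp\,n_i(e)\ge(1-\delta)\,2d^6/\Delta$ for all $e\in E(G)$ and
$i\in\{1,\ldots,13\}$; and
\item[(ii)] $\chi(\Gamma(M))\le D/(98\lambda)$ for every outcome of $M$.
\end{enumerate}
Then for every $A\subseteq E(G)$ there is a random maximal matching $J$
such that $\Prob(e\in J)$ differs by at most
$\frac{8\delta}{\Delta^2}+\frac{60}{m\Delta}$ from
\[
\frac1\Delta-\frac\lambda{2\Delta^2}\quad\text{if $e\in A$,}
\qquad\text{and from}\qquad
\frac1\Delta-\frac\lambda{\Delta^2}\quad\text{if $e\notin A$.}
\]
\end{lemma}
\begin{proof}
Set $p:=98\lambda/D=\lambda/(2\Delta d^6)$. Given $M$, take a uniformly
random color class of an optimal coloring of $\Gamma(M)$ and discard some
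of its members at random. By (ii), we can obtain in this way a family
$\mathcal F$ of pairwise non-conflicting chains that contains each chain
with probability exactly $p$.

To \emph{switch} a path is to replace the matching by its symmetric
difference with the edges of the path. Toss a fair coin for each
$P\in\mathcal F$, and act according to the edge $e_7$ of $P$:
\begin{itemize}
\item if $e_7\in A$, the coin decides whether $P$ is switched or left
alone;
\item if $e_7\notin A$, the coin decides which half of $P$ is switched.
\end{itemize}
The chains in $\mathcal F$ are vertex-disjoint, so the result is a matching
$M^*$. Extend it arbitrarily to a maximal matching $J$.

Each edge $e_i$ of a chain in $\mathcal F$ changes status with probability
$1/2$, with one exception: if $e_7\notin A$, then $e_7$ is always removed.
Writing $\theta:=0$ if $e\in A$ and $\theta:=1$ otherwise, we get
\[
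\Prob(e\in M^*)=\Prob(e\in M)+\frac p2\Bigl(
\sum_{i\text{ even}}\Exp\,n_i(e)-\sum_{i\text{ odd}}\Exp\,n_i(e)
-\theta\,\Exp\,n_7(e)\Bigr)\,.
\]
By (i) and~\eqref{eq.upper}, each number $p\,\Exp\,n_i(e)$ lies between
$(1-\delta)\lambda/\Delta^2$ and $\lambda/\Delta^2$. There are six even and
seven odd indices. Consequently,
\[
\left|\Prob(e\in M^*)-\frac1\Delta+\frac{(1+\theta)\lambda}{2\Delta^2}
\right|\le\frac{4\lambda\delta}{\Delta^2}+\frac2{m\Delta}\,.
\]

The vertices missed by $M^*$ are those missed by $M$ and the ends of the
switched paths. The former are pairwise non-adjacent because $M$ is tame,
and the latter by the definitions of chains and conflicts. So if
$e\in J\setminus M^*$, then one end of $e$ is missed by $M$ and the other
lies on a chain of $\mathcal F$. Given $M$, a fixed vertex lies on such a
chain with probability at most $14d^6p=7\lambda/\Delta$. Hence
\[
\Prob(e\in J\setminus M^*)\le2\cdot\frac2m\cdot\frac{7\lambda}\Delta\,,
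\]
and the lemma follows because $\lambda\le2$.
\end{proof}

\section{The locally sparse case}
We prove Theorem~\ref{thm.sparse} by applying Lemma~\ref{lem.switch} with
$\lambda=4/3$. Throughout this section, $G$ is an $\eps$-sparse
$\Delta$-regular graph with $\eps\le1/48$, so $\Delta\ge24$
by~\eqref{eq.sparse}. The constants hidden in $O(\cdot)$ are absolute.
\begin{lemma}\label{lem.thick}
The graph $G$ is $m$-thick for $m:=\Delta/(6\eps)$.
\end{lemma}
\begin{proof}
Let $B$ be a set of $s\ge2$ vertices with $\partial(B)\le2\Delta-3$. A pair
of vertices has $\partial\ge2\Delta-2$, so $s\ge3$ and
$e(B)>\Delta(s-2)/2\ge\Delta s/6$. Since $G$ is $\eps$-sparse,
$s>2\Delta$. A uniformly random subset of $B$ of size $2\Delta$ spans a
given edge of $E(B)$ with probability at least $2\Delta^2/s^2$. Therefore
$\frac{\Delta s}6\cdot\frac{2\Delta^2}{s^2}\le2\eps\Delta^2$, that is,
$s\ge m$.
\end{proof}

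Next we show that almost all alternating paths through an edge are chains.
\begin{lemma}\label{lem.count}
Let $M$ be a tame matching of $G$, and let $e$ be an edge with both ends
covered. Then $n_i(e)\ge(1-O(\eps))\,2d^6$ if $i$ is odd and $e\in M$, and
$n_i(e)\ge(1-O(\eps))\,2d^5$ if $i$ is even and $e\notin M$.
\end{lemma}
\begin{proof}
Fix one of the two ways to name the ends of $e$ as $v_{i-1}$ and $v_i$. We
try to build an alternating path $v_0\ldots v_{13}$ at random. Denote its
edges in $M$ by $f_j:=v_{2j}v_{2j+1}$ for $0\le j\le6$. The edge $e$
determines one of them if $i$ is odd, and two consecutive ones if $i$ is
even. Call these edges \emph{initial}.

The other edges $f_j$ are added in $s$ steps, where $s=6$ or $s=5$,
respectively. In a step at an end $v$ of the current path, we choose $u$
uniformly among the $d$ neighbors of $v$ other than $v'$. The step
\emph{fails}, and we stop, if $u$ is missed by $M$ or is already on the
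path. Otherwise we append $u$ and $u'$. Since $M$ is tame, $v$ has at most
one missed neighbor, so each step fails with probability at most $13/d$.
Each alternating path $v_0\ldots v_{13}$ extending the initial edges is
produced with probability exactly $d^{-s}$, however the steps at the two
ends are interleaved. It thus suffices to show that we produce a chain with
probability $1-O(\eps)$.

Let $(\alpha,\beta)$ be one of $(0,3)$, $(3,6)$ and $(0,6)$, and set
$a:=2\alpha$ and $b:=2\beta+1$. We claim that the probability that no step
fails and $v_av_b\in E(G)$ is at most $4\eps\Delta^2/d^2$. We are free to
choose a convenient order of the steps.

Suppose first that all initial edges have indices strictly between $\alpha$
and $\beta$. We add $f_\alpha$ and $f_\beta$ in two consecutive steps.
Before these steps, $v_{a+2}$ and $v_{b-2}$ are known. A successful outcome
of the two steps is determined by the pair
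\[
(v_a,v_b)\in N(v_{a+2})'\times N(v_{b-2})'\,.
\]
By~\eqref{eq.sparse}, at most $4\eps\Delta^2$ such pairs are adjacent.

Otherwise, by symmetry, some initial edge has index at most $\alpha$. All
initial edges then have indices at most $\alpha+1\le\beta-2$. We add
$f_{\beta-1}$ and $f_\beta$ in two consecutive steps, before which $v_a$
and $v_{b-4}$ are known. A successful outcome with $v_av_b\in E(G)$ is
determined by the pair of adjacent vertices
\[
(v_{b-2},v_{b-1})\in N(v_{b-4})'\times N(v_a)'\,.
\]
Again there are at most $4\eps\Delta^2$ such pairs, which proves the claim.

Altogether, the probability of not producing a chain is at most
$78/d+12\eps\Delta^2/d^2$, which is $O(\eps)$ by~\eqref{eq.sparse}.
\end{proof}

The graph of conflicts inherits the local sparsity of $G$.
\begin{lemma}\label{lem.conflict}
Let $M$ be a tame matching of $G$. The neighborhood of every vertex of
$\Gamma(M)$ spans at most $786\,\eps D^2$ edges.
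\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the set of chains conflicting with a given chain, so
$|\mathcal Q|\le D$. For $v\in V(G)$, let $\nu(v)$ be the number of chains
of $\mathcal Q$ through $v$, divided by $14d^6$. Then $0\le\nu(v)\le1$ and
$\sum_v\nu(v)\le196\Delta$. The number of conflicts within $\mathcal Q$ is
at most
\[
(14d^6)^2\Bigl(\sum_v\nu(v)^2+\sum_{(u,v):\,uv\in E(G)}\nu(u)\nu(v)\Bigr)\,.
\]
The first sum is at most $196\Delta\le392\,\eps\Delta^2$. The vector
$\nu/196$ has entries in $[0,1]$ with sum at most $\Delta$, so it is a
convex combination of indicator vectors of sets of size at most $\Delta$.
By bilinearity and~\eqref{eq.sparse}, the second sum is at most
$196^2\cdot4\eps\Delta^2$. The total is at most $(2+784)\,\eps D^2$.
\end{proof}

The three lemmas provide the hypotheses of Lemma~\ref{lem.switch}.
\begin{proof}[Proof of Theorem~\ref{thm.sparse}]
By Lemma~\ref{lem.reg}, it suffices to treat $\eps$-sparse $\Delta$-regular
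graphs $G$ for a small enough absolute constant $\eps$. By
Lemma~\ref{lem.thick}, we can apply Lemma~\ref{lem.base} with
$m=\Delta/(6\eps)\ge8\Delta$; let $M$ be the resulting random matching.

An edge belongs to $M$ with probability at least $(1-O(\eps))/\Delta$. It
lies outside $M$ and has both ends covered with probability at least
$1-\frac1\Delta-\frac4m\ge(1-O(\eps))\,d/\Delta$. Hence
Lemma~\ref{lem.count} gives condition (i) of Lemma~\ref{lem.switch} with
$\delta=O(\eps)$.

Set $f:=1/(786\eps)$. For small $\eps$, we have $2\le f\le\Delta\le D^2$.
Lemma~\ref{lem.conflict} and Theorem~\ref{thm.aks} yield
$\chi(\Gamma(M))\le CD/\log f$, so condition (ii) holds with $\lambda=4/3$
if $\eps$ is small enough.

The error term in Lemma~\ref{lem.switch} is $O(\eps)/\Delta^2$, which we
may assume to be at most $1/(12\Delta^2)$. Thus for every $A\subseteq E(G)$
there is a random maximal matching $J$ with
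\begin{align*}
\Prob(e\in J)&\ge\frac1\Delta-\frac3{4\Delta^2}\ge\frac1{\Delta+1}
&&\text{if $e\in A$,}\\
\Prob(e\in J)&\le\frac1\Delta-\frac5{4\Delta^2}\le\frac1{\Delta+1}
&&\text{if $e\notin A$.}
\end{align*}
Lemma~\ref{lem.signs} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.H}]
If $H$ is not bipartite, then $K_{\Delta,\Delta}$ contains no copy of $H$
and $\chi''_f(K_{\Delta,\Delta})=\Delta+2$. Otherwise $H\subseteq K_{t,t}$
for some $t$. By the theorem of K\H ov\'ari, S\'os and
Tur\'an~\cite{KST54}, there is a constant $c_t$ such that every
$K_{t,t}$-free graph on $s$ vertices has at most $c_ts^{2-1/t}$ edges. For
$s\le2\Delta$, this is at most $c_t(2\Delta)^{1-1/t}s$. So
Theorem~\ref{thm.sparse} applies once $\Delta$ is large enough.
\end{proof}

\section{The general case}
For a fixed $\Delta$, we only apply Lemma~\ref{lem.switch} with a small
$\lambda$. This leaves all probabilities above $1/(\Delta+1)$, and we
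compensate with a second random matching that misses more vertices. In this
section, the constants hidden in $O(\cdot)$ may depend on $\Delta$.

Observe that a $\Delta$-regular graph with $\Delta\ge3$ and girth at least
$g$ is $g$-thick. Indeed, if $|B|\ge2$ and $\partial(B)\le2\Delta-3$, then
$2e(B)\ge\Delta(|B|-2)+3\ge2|B|-1$, so $B$ spans a cycle.
\begin{lemma}\label{lem.sweep}
For every $\Delta\ge3$, there is a real $q>\frac1{\Delta+1}$ with the
following property. For every $\eta>0$, each $\Delta$-regular graph $G$ of
large enough girth has a random maximal matching $J$ such that
\[
\left|\Prob(e\in J)-\frac{1-q}\Delta\right|\le\eta
\qquad\text{for every $e\in E(G)$.}
\]
\end{lemma}
\begin{proof}
Since $\Delta-1\ge2$, Bernoulli's inequality gives
$(1-\frac1{\Delta+1})^{\Delta-1}>\frac2{\Delta+1}$. So we can fix
$q\in(\frac1{\Delta+1},1)$ with
\begin{equation}\label{eq.q}
(1-q)^{\Delta-1}\ge2q\,.
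\end{equation}
Let $L$ be a large integer, set $k:=2L\Delta+1$, and assume that $G$ has
girth at least $g:=4Lk+1$.

We first choose a random collection of paths. Let $M_1$ be given by
Lemma~\ref{lem.base} with $m=g$. Let $G_1$ be formed by the edges outside
$M_1$ that have both ends covered by $M_1$; its maximum degree is at most
$d$. The constant vector $y:=(1-1/g)/d$ satisfies the hypotheses of
Theorem~\ref{thm.edm} in $G_1$. Indeed, a set $S$ with $|S|<g$ spans a
forest and $y\le1/2$, while for $|S|\ge g$ we have
$y(E(S))\le(1-1/g)|S|/2\le(|S|-1)/2$. Let $M_2$ be the resulting random
matching of $G_1$. Then
\[
\Prob(e\in M_1\cup M_2)=\frac1\Delta+\frac d\Delta\cdot\frac1d+O(1/g)
=\frac2\Delta+O(1/g)\,.
\]
Number the edges consecutively along each path and cycle of $M_1\cup M_2$,
and delete those whose number lies in a uniformly random residue class
modulo $L$. This leaves a spanning subgraph $F$ whose components are paths
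with at most $2L$ vertices, and $\Prob(e\in F)=2/\Delta+O(1/L)$. Call a
vertex \emph{inner} if it has degree $2$ in $F$. The expected degree in $F$
is $2-O(1/L)$, so each vertex is inner with probability $1-O(1/L)$.

Now fix $F$ and orient its paths. Each path is joined by edges of $G$ to
fewer than $k$ other paths. We can therefore give the paths \emph{levels}
in $\{1,\ldots,k\}$ so that distinct paths joined by an edge have different
levels. For an inner vertex $v$, let $X(v)$ be the set of its neighbors on
paths of lower level; for other vertices, let $X(v):=\emptyset$. Note that
$|X(v)|\le\Delta-2$.

We label the vertices by $0$, $1$ and $2$, treating the paths in order of
increasing level and following each path from its beginning. All random
choices are independent. The first vertex of a path gets the label $0$, $1$
or $2$ with probabilities
\begin{equation}\label{eq.law}
q\,,\qquad\frac{1-q}2\,,\qquad\frac{1-q}2\,,
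\end{equation}
respectively. A vertex $v$ with predecessor $u$ is labeled as follows.
\begin{itemize}
\item If $u$ has label $1$, then $v$ gets label $2$.
\item If $u$ has label $2$ and no vertex of $X(v)$ has label $0$, then $v$
gets label $0$ with probability $2q/(1-q)^{|X(v)|+1}$, which is at most $1$
by~\eqref{eq.q}, and label $1$ otherwise.
\item In all other cases, $v$ gets label $1$.
\end{itemize}

We claim that every label has the distribution~\eqref{eq.law}. Draw an arc
to each vertex $v$ from its predecessor and from each vertex of $X(v)$.
This digraph is acyclic, its arcs are edges of $G$, and its directed paths
have at most $2Lk$ vertices. The label of a vertex $x$ depends only on the
random choices made at the vertices from which $x$ is reachable, including
$x$ itself. If two in-neighbors of $v$ were reachable from a common vertex,
then $G$ would have a cycle of length at most $4Lk<g$. Hence the labels of
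the in-neighbors of $v$ are mutually independent. By induction, a vertex
$v$ that has a predecessor gets label $2$ with probability $(1-q)/2$, and
label $0$ with probability
\[
\frac{1-q}2\cdot(1-q)^{|X(v)|}\cdot\frac{2q}{(1-q)^{|X(v)|+1}}=q\,.
\]
This proves the claim.

Let $M^*$ consist of the edges of $F$ whose first end has label $1$. The
second end of such an edge has label $2$, so $M^*$ is a matching. By the
claim, averaging over $F$ gives
\[
\Prob(e\in M^*)=\frac{1-q}2\,\Prob(e\in F)=\frac{1-q}\Delta+O(1/L)\,.
\]
An inner vertex is missed by $M^*$ exactly when its label is $0$. Two
adjacent inner vertices cannot both have label $0$: either one belongs to
the set $X(\cdot)$ of the other, or they lie on the same path, on which
they are consecutive because $g>2L$. Extend $M^*$ to a maximal matching
$J$. Every edge of $J\setminus M^*$ has an end that is not inner, so
$\Prob(e\in J\setminus M^*)=O(1/L)$. It remains to take $L$ large enough in
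terms of $\Delta$ and $\eta$.
\end{proof}

Mixing the two constructions settles Conjecture~\ref{conj.kkk}.
\begin{proposition}\label{prop.fixed}
For every $\Delta\ge3$, there is an integer $g(\Delta)$ such that
$\chi''_f(G)=\Delta+1$ whenever $G$ has maximum degree $\Delta$ and girth
at least $g(\Delta)$.
\end{proposition}
\begin{proof}
Let $q$ be given by Lemma~\ref{lem.sweep}, and set
\[
\lambda:=\frac1{98}\,,\qquad
a:=\frac1\Delta-\frac{3\lambda}{4\Delta^2}\,,\qquad
b:=\frac{1-q}\Delta\,.
\]
Since $b<\frac1{\Delta+1}<a$, there is $t\in(0,1)$ with
$ta+(1-t)b=\frac1{\Delta+1}$. Set $\eta:=t\lambda/(4\Delta^2)$. All these
numbers depend only on $\Delta$.

Let $G$ have girth at least $g$, where $g\ge8\Delta$ is large in terms of
$\Delta$. By Lemma~\ref{lem.reg}, we may assume that $G$ is
$\Delta$-regular. Let $M$ be given by Lemma~\ref{lem.base} with $m=g$. Fix
an edge $e$. With probability $1-O(1/g)$, the matching $M$ covers all
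vertices within distance $13$ of an end of $e$. Since $g>14$, in that case
every choice of successive edges of $M$ yields a chain. So $n_i(e)=2d^6$ if
$i$ is odd and $e\in M$, and $n_i(e)=2d^5$ if $i$ is even and $e\notin M$.
Condition (i) of Lemma~\ref{lem.switch} therefore holds with
$\delta=O(1/g)$. Condition (ii) reads $\chi(\Gamma(M))\le D$, and it holds
because all degrees in $\Gamma(M)$ are smaller than $D$. For large $g$, the
error term in Lemma~\ref{lem.switch} is at most $\eta$.

Fix $A\subseteq E(G)$. Lemma~\ref{lem.switch} gives a random maximal
matching $J_1$ such that $\Prob(e\in J_1)$ is within $\eta$ of
$a+\frac\lambda{4\Delta^2}$ for $e\in A$, and within $\eta$ of
$a-\frac\lambda{4\Delta^2}$ for $e\notin A$. Lemma~\ref{lem.sweep} gives a
random maximal matching $J_2$ such that $\Prob(e\in J_2)$ is within $\eta$
of $b$ for every $e$. Let $J$ be $J_1$ with probability $t$ and $J_2$
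otherwise. Then $\Prob(e\in J)$ is within $\eta$ of
$\frac1{\Delta+1}+\eta$ for $e\in A$, and within $\eta$ of
$\frac1{\Delta+1}-\eta$ for $e\notin A$. The result follows from
Lemma~\ref{lem.signs}.
\end{proof}

The main theorem now follows by combining the two cases.
\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\Delta_0$ be the constant given by Corollary~\ref{cor.H} for $H=C_4$.
A graph of girth at least $5$ contains no copy of $C_4$, so the second
condition implies $\chi''_f(G)=\Delta+1$. Let $g_0$ be the largest of $5$
and the finitely many numbers $g(\Delta)$ of Proposition~\ref{prop.fixed}
with $3\le\Delta<\Delta_0$. A graph satisfying the first condition either
satisfies the second one or is covered by Proposition~\ref{prop.fixed}.
\end{proof}

\end{document}
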